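\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{exam}[theo]{Example}
\newtheorem{rema}[theo]{Remark}

\newcommand{\wt}{\operatorname{wt}}
\newcommand{\dep}{\operatorname{dep}}
\newcommand{\Fq}{\mathbb{F}_{q}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Kinf}{K_{\infty}}
\newcommand{\Kb}{\overline{K}}
\newcommand{\pit}{\widetilde{\pi}}
\newcommand{\ep}{\epsilon}
\newcommand{\aub}{\underline{a}}
\newcommand{\eub}{\underline{e}}
\newcommand{\nub}{\underline{n}}
\newcommand{\sub}{\underline{s}}
\newcommand{\uub}{\underline{u}}
\newcommand{\vub}{\underline{v}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
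\newcommand{\cF}{\mathcal{F}}
\newcommand{\cR}{\mathcal{R}}

\title{Algebraic independence of multizeta values in characteristic $p$ without parity conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Mishiba proved that the multizeta values attached to the segments of an index are algebraically independent if no entry is divisible by $q-1$ and no ratio of two entries is a power of $p$.
For every $q$, we remove the first condition, and impose the second only on certain indecomposable segments, which in his case are the entries.
For prime $q$, we also determine all multizeta values that are algebraic over the field of single zeta values.
For other $q$ we do this apart from one shape of index, where we show that the same answer is false.
\end{abstract}

\section{Introduction}
\subsection{Classical case}
Andr\'e (\cite[p.~231]{Andr}) asked for a real multiple zeta value that is not a polynomial, with rational coefficients, in the Riemann zeta values.
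More generally, one would like to read off from their indices whether given multiple zeta values are algebraically independent.
This paper treats the analogues of these two problems over function fields.

\subsection{Positive characteristic multizeta values}
Let $q=p^{e}$, $K=\Fq(\theta)$ and $\Kinf=\Fq(\!(1/\theta)\!)$.
Let $\Kb$ be the algebraic closure of $K$ in an algebraic closure of $\Kinf$, and let
$\pit=(-\theta)^{q/(q-1)}\prod_{i\ge1}(1-\theta^{1-q^{i}})^{-1}$ be the Carlitz period.
An \emph{index} is a tuple $\nub=(n_{1},\dots,n_{r})$ of positive integers, of weight $\wt(\nub)=\sum n_{i}$ and depth $\dep(\nub)=r$.
Thakur's multizeta value (\cite{Tha}) is
$$\zeta(\nub)=\sum a_{1}^{-n_{1}}\cdots a_{r}^{-n_{r}}\in\Kinf,$$
summed over monic $a_{i}\in\Fq[\theta]$ of strictly decreasing degrees.
Throughout, an integer is \emph{even} if $q-1$ divides it, and \emph{odd} otherwise.
The \emph{segments} of $\nub$ are the indices $(n_{j},n_{j+1},\dots,n_{i})$.
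Segments at different positions are counted separately.

Suppose that every $n_{i}$ is odd and that no ratio $n_{i}/n_{j}$ ($i\ne j$) is an integral power of $p$.
Extending the depth one theorem of Chang and Yu (\cite{ChYu}), Mishiba (\cite[Theorem 1.1]{Mi1}) proved that $\pit$ and the values at all segments of $\nub$ are then algebraically independent over $\Kb$.
His theorem is empty for $q=2$.
Some further indices are treated in \cite{Mi2,Mi3}, and Matsuzuki (\cite{Mat}) gave versions for Taylor coefficients and for varying $q$.

The algebra of all multizeta values is now well understood.
A linear basis was established in \cite{CCM,IKLNP}, and Lai (\cite{Lai}) proved that it is a polynomial algebra, following work of Ngo Dac, Nguyen Chu and Pham based on Lyndon words.
These results do not describe, in terms of the indices, which prescribed values are independent.

An index $\sub$ is \emph{Eulerian} if $\zeta(\sub)\in K\pit^{\wt(\sub)}$.
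We call $\sub$ an \emph{atom} if it is not Eulerian and is not a concatenation of two non-Eulerian indices.
Our main result is the following.

\begin{theo}\label{main}
Let $q$ and $\nub$ be arbitrary.
Suppose that the ratio of the weights of two atomic segments of $\nub$ is never an integral power of $p$.
Then $\pit$ and the values $\zeta(\sub)$ at all non-Eulerian segments $\sub$ of $\nub$ are algebraically independent over $\Kb$.
\end{theo}

The omitted values lie in $K[\pit]$, so the conclusion cannot be enlarged.
If all entries are odd, the atomic segments are the entries, and we recover Mishiba's theorem.
More generally, if no two consecutive entries form an Eulerian index, the atomic segments are the odd entries, the consecutive pairs that are not both odd, and the consecutive triples with both outer entries even.

A condition on the ratios of the entries alone would not suffice, in view of Thakur's relation $\zeta(1,q-1)=\zeta(1)^{q}/(\theta-\theta^{q})$.
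With no hypothesis, we have the following criterion, modelled on \cite[Theorem 4.3]{Mi1}.

\begin{theo}\label{crit}
For any index $\nub$, the conclusion of Theorem \ref{main} holds if and only if $\pit$ and the values at the atomic segments of $\nub$ are algebraically independent over $\Kb$.
\end{theo}

\subsection{Independence over the single zeta values}
Put $K_{1}=K(\zeta(1),\zeta(2),\dots)$.
For $q\neq2$, Mishiba answered the analogue of Andr\'e's question by exhibiting values that are transcendental over $K_{1}$.
We determine which values have this property.
Let $\ell(x)$ be the sum of the base $q$ digits of $x\in\mathbb{Z}[1/p]$, $x\ge0$, and set
$$\rho(n)=\max_{0\le i<e}\ p^{-i}q^{1+\lfloor \ell(p^{i}n-1)/(q-1)\rfloor},\qquad \omega(n)=\rho(n)\lceil n/\rho(n)\rceil .$$

\begin{defi}
For an index $\sub=(s_{1},\dots,s_{r})$, consider the condition
\begin{equation}\tag{$*$}
\wt(\sub)\le q^{r-i}\rho(s_{i})\quad(1\le i<r),\qquad \wt(\sub)\le\omega(s_{r}).
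\end{equation}
An index is \emph{special} if it has at most one odd entry and all its segments satisfy $(*)$.
\end{defi}

As an intermediate step we shall see that the Eulerian indices are the special indices with no odd entry; compare the conjectures in \cite{LRT,CPY}.
So the hypothesis of Theorem \ref{main} can be checked from digits.

\begin{theo}\label{andre}
Let $\sub$ be an index.
If $q$ is not prime, exclude the indices of depth $\ge2$ whose last entry is their only odd entry.
The following are equivalent.

$(1)$ $\zeta(\sub)$ is algebraic over $K_{1}$.

$(2)$ $\zeta(\sub)\in K[\zeta(1),\zeta(2),\dots]$.

$(3)$ Either $\sub$ is special, or $\sub=(n,\dots,n)$ with $n$ odd, $\dep(\sub)<p$ and $\wt(\sub)\le\rho(n)$.
\end{theo}

\begin{theo}\label{overK1}
$(1)$ Let $q$ be prime and let $\nub$ satisfy the hypothesis of Theorem \ref{main}.
Then the values at the non-special segments of $\nub$ are algebraically independent over $K_{1}$.

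$(2)$ Let $q$ and $r$ be arbitrary.
For a proportion tending to $1$ of the indices $\nub\in[1,B]^{r}$, as $B\to\infty$, the $r(r-1)/2$ values at the segments of depth $\ge2$ are algebraically independent over $K_{1}$.
\end{theo}

\begin{rema}
$(1)$ Letting $r$ grow in Theorem \ref{overK1} (2), we see that the values of any fixed depth $\ge2$ have infinite transcendence degree over $K_{1}$.
This includes the case $q=2$, left open in \cite{Mi1}.

$(2)$ The exclusion in Theorem \ref{andre} cannot be dropped: for $q=4$, the index $(9,11)$ is not special, but $\zeta(9,11)\in K_{1}$ (Example \ref{ex}).
We do not classify the excluded indices.
Nor do we decide the criterion of Theorem \ref{crit} in general when atoms have weights with $p$-power ratio.
\end{rema}

\subsection{Outline of this paper}
Section \ref{notat} fixes notation.
Section \ref{power} reviews the interpolation of power sums and studies its Taylor expansions.
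Section \ref{atoms} attaches to each atom a class in a certain vector space, and decides when it is proportional to the class of a single zeta value.
Section \ref{indep} deduces the theorems, using the criterion of Anderson, Brownawell and Papanikolas.
The non-vanishing of one Taylor coefficient (Theorem \ref{rigid}) is proved in \ref{app}.

\section{Notations}\label{notat}
Normalize $|\theta|=q$.
Let $\T=\Kinf\langle\lambda\rangle$ be the Tate algebra, with Gauss norm $\|\cdot\|$.
The \emph{leading part} $\bar f\in\Fq[\lambda]$ of $f\ne0$ is the reduction of the multiple $\theta^{j}f$ of norm one.
Put $\ep=\lambda-1$, and let $o(f)$ be the order in $\ep$ of $f-f(1)$.
Then $o(f)\le o(\bar f)$.
If $R$ is a power of $p$, a series in $\lambda^{R}$ is also a series in $\ep^{R}$.

Define
$$(\tau f)(\lambda)=f(-\lambda^{q}/\theta),\qquad y=\theta\lambda^{1-q},\qquad u=\lambda^{q}\prod_{i\ge1}\frac{1-\theta/y^{q^{i}}}{1-\theta^{1-q^{i}}}.$$
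The product converges for $|y|>1$, and we have $\tau y=y^{q}$ and $\tau u=u/(\theta-y^{q})$.
Write $f[d]=(\tau^{d}f)(1)$.
This is the value of $f$ at a point $\lambda_{d}$ where $y=\theta^{q^{d}}$, and $\lambda_{d}\to0$.
Hence the numbers $f[d]$ determine $f\in\T$ and tend to $f(0)$.
If $f\ne0$ and $f(0)=0$, then $\|\tau f\|<\|f\|$, so $\Sigma f:=\sum_{d\ge0}\tau^{d}f$ converges and has leading part $\bar f$.

For $n\ge1$ put
$$\cB_{n}=\{u^{n}W\mid W\in K[y],\ \deg W\le nq/(q-1)\}\subset\T.$$
Let $\cB_{n}^{0}$ be the subspace vanishing at $\lambda=0$, that is, where the degree bound is strict.
Let $\cC_{n}\subset\cB_{n}$ be the subspace where $(\theta-y)^{n}$ divides $W$.
For $F\in\cC_{n}$ we have
$$F[0]=0,\qquad \tau F\in\cB_{n},\qquad \partial F:=\tau F-F\in\cB_{n}^{0},\qquad F=F(0)-\Sigma\partial F.$$
Moreover $F(0)\in K\pit^{n}$, and $F(0)=0$ if $n$ is odd.
Set $H_{n}=\cB_{n}^{0}/\partial\cC_{n}$ and $H=\bigoplus_{n}H_{n}$, and write $[f]$ for the class of $f$.
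For $f_{i}\in\cB^{0}_{n_{i}}$ put
$$Z(f_{1},\dots,f_{m})=\sum_{d_{1}>\dots>d_{m}\ge0}f_{1}[d_{1}]\cdots f_{m}[d_{m}].$$

Carries are always taken in base $p$.
The function $\ell$ is subadditive, is additive on sums without carry, and satisfies $\ell(x)\equiv x \bmod (q-1)$.
We put $\omega_{d}(n)=R\lceil n/R\rceil$, where $R=q^{d}\rho(n)$.

\section{Power sums}\label{power}
A \emph{$d$-splitting} of an integer $J>0$ is an expression $J=j_{1}+\dots+j_{d}+j'$ without carry, in which $j'\ge0$ and the $j_{i}$ are positive and even.

\begin{theo}[{\cite[Lemma 1.3, Theorem 1.4, Proposition 4.3]{She}}]\label{sheats}
The following are equivalent: $J$ has a $d$-splitting; $\ell(p^{i}J)\ge d(q-1)$ for all $i$; the sum of $a^{J}$ over the monic $a$ of degree $d$ is non-zero.
In that case exactly one $d$-splitting minimizes $dj_{1}+(d-1)j_{2}+\dots+j_{d}$, and it also minimizes $j_{1}+\dots+j_{d}$.
\end{theo}

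\begin{lemm}\label{digits}
Let $d\ge0$, $R=q^{d}\rho(n)$ and $J=\omega_{d}(n)-n$.
Then
$$\ell\bigl(J/(p^{i}R)\bigr)\ge(q-1)d+\ell(p^{-i})\qquad(0\le i<e).$$
In particular $J>0$.
If $R\ge n$, then also $\ell(J/R)\le(q-1)(d+1)$.
\end{lemm}
\begin{proof}
For a power $Q$ of $p$, let $\sigma(Q)$ be the digit sum of the fractional part of $-n/Q$.
If $Q=q^{L}/p^{i}\ge n$, then $\sigma(Q)=L(q-1)-\ell(p^{i}n-1)$, so $Qq^{1-\lceil\sigma(Q)/(q-1)\rceil}$ is the $i$-th term in the definition of $\rho(n)$.
This gives the last assertion.
For $Q\ge n$ it also shows that $Q>q^{m-1}\rho(n)$ implies $\sigma(Q)>(q-1)m$.
The same holds for all $Q$, because $\sigma(qQ)\le\sigma(Q)+q-1$.
Taking $Q=R$ gives the case $i=0$.
For $i>0$ we have $\sigma(p^{i}R)\ge(q-1)d+q$, while $\sigma(p^{i}R)\le\ell(J/(p^{i}R))+q-q/p^{i}$.
\end{proof}

We recall the interpolation of Anderson and Thakur (\cite{AT90,AT09}), written in the variable $\lambda$.
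Put $E(x)=\sum_{i\ge0}u_{i}x^{q^{i}}$, where
$$u_{i}=u^{q^{i}}\prod_{j=1}^{i}\frac{\theta^{q^{i}}-y^{q^{j}}}{\theta^{q^{i}}-\theta^{q^{j-1}}}.$$
By Carlitz's formula (\cite[\S2.5]{Tha}), $E[d]$ is the polynomial of degree $q^{d}$ that is $0$ on the elements of $\Fq[\theta]$ of degree $<d$ and $1$ on the monic elements of degree $d$.
It follows that $E-E^{q}=(\theta-y^{q})\tau E$.
Define
$$\frac{u}{1-E(x)}=\sum_{n\ge1}S_{n}x^{n-1},\qquad \frac{u}{E(x)}=\sum_{n\ge0}g_{n}x^{n-1}.$$
Logarithmic differentiation shows that $S_{n}[d]$ is the sum of $a^{-n}$ over the monic $a$ of degree $d$, and that $g_{n}[d]=\sum_{d'<d}S_{n}[d']$ for even $n>0$.
Also $g_{0}=1$, and $g_{n}=0$ for odd $n$.

Each $u_{i}$ has norm one.
For $i\ge1$ we have $\bar u_{i}=\lambda^{q^{i+1}}-\lambda^{q^{i}}$, and both $u_{i}$ and $\bar u_{i}$ vanish to order $q^{i}$ at $\lambda=1$.
So for even $n>0$, the function $g_{n}$ vanishes there to order $>n$, lies in $\cC_{n}$, and satisfies $\partial g_{n}=S_{n}$.
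For every $n$ we have $S_{n}\in\cB_{n}^{0}$ and $\|S_{n}\|=S_{n}(1)=1$, and $\bar S_{n}$ is non-constant of degree $\le qn$.
Put $\kappa(n)=o(\bar S_{n})$.

We have $E(1)=1$ in $\Kinf[\![\ep]\!]$.
Indeed, the series $X_{0}=E(1)-1$ and $X_{d}=(\tau^{d}E)(1)$ ($d\ge1$) are divisible by $\ep^{q^{d}}$.
They all have the same order, since $X_{d}-X_{d}^{q}$ is a unit times $X_{d+1}$.
So they vanish.

Given $n$, take $\alpha\equiv n\bmod(q-1)$ with $1\le\alpha<q$, and write $E^{\alpha}=\sum U_{m}x^{m}$.
We shall use three identities:
\begin{align}
\tau S_{n}&=-\sum_{j>0\ \mathrm{even}}\binom{-n}{j}\theta^{-n-j}S_{n+j},\label{rec}\\
S_{n}&=1-\sum_{j\ge0}\binom{-n}{j}g_{n+j}\qquad\text{in }\Kinf[\![\ep]\!],\label{shift}\\
S_{n}&=\sum_{m\le n}U_{m}\,\tau g_{n-m}.\label{conv}
\end{align}
For (\ref{rec}), expand $\sum_{c\in\Fq}(\theta a+c)^{-n}$.
For (\ref{shift}), replace $x$ by $x-1$ in $u/E(x)\in\Kinf(x)[\![\ep]\!]$.
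For (\ref{conv}), take the coefficient of $x^{n-1}$ in $uE^{\alpha-1}/(1-E^{q-1})=E^{\alpha}\tau(u/E)$.

\begin{lemm}\label{basic}
$(1)$ The leading part of $\tau^{d}S_{n}$ is a scalar multiple of $\bar S_{k}$, for an integer $k=k_{d}(n)\equiv n\bmod(q-1)$ with $n\le k<\omega_{d}(n)$.
The numbers $|S_{n}[d]|=\|\tau^{d}S_{n}\|$ are positive and strictly decreasing, and $\|\tau S_{n}\|=q^{-k_{1}(n)}$.

$(2)$ $S_{n}$ is a series in $\lambda^{\rho(n)}$, and $o(\tau^{d}S_{n})\ge\omega_{d}(n)$.
In particular, $\rho(n)\le qn$ and $\rho(n)\le\omega(n)\le\kappa(n)$.

$(3)$ Let $P$ be a power of $p$, and let $jP>n$.
Then $\kappa(n)\le jP$ if $n$ is even and $j\le q$, or if $q$ is prime and $j\le\alpha$.
For even $n$ we have $\kappa(n)\le qn/(q-1)$.
\end{lemm}
\begin{proof}
(1) Iterate (\ref{rec}) and apply Lucas' theorem.
Then $\tau^{d}S_{n}$ is a sum of terms
$$c\,\theta^{-dn-dj_{1}-\dots-j_{d}}S_{n+j_{1}+\dots+j_{d}}\qquad(c\in\mathbb{F}_{p}^{\times}),$$
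one for each $(j_{1},\dots,j_{d})$ that occurs in a $d$-splitting of $p^{L}-n$ for large $L$.
By Theorem \ref{sheats}, one term dominates, and it has the least subscript $k$.
By Lemma \ref{digits}, $J=\omega_{d}(n)-n$ has a $d$-splitting.
We may take $j'>0$: this is automatic if $J$ is odd, and if $J$ is even the same inequalities give a $(d+1)$-splitting.
Hence $k<\omega_{d}(n)$.
The rest follows from $\bar S_{k}(1)=1$.

(2) By this expansion and (\ref{shift}), $\tau^{d}S_{n}$ is a constant plus a combination of functions $g_{m}$ with $m\ge n$ even.
Thus $o(\tau^{d}S_{n})>n$.
Suppose that $R=q^{d}\rho(n)\ge n$ and that $m<R$ occurs.
Then $R-m$ is obtained from $R-n$ by removing digits, which include $d$ positive even parts.
By Lemma \ref{digits}, $\ell(1-m/R)\le q-1$.
This digit sum is positive and $\equiv1\bmod(q-1)$, so it is $1$, and $m\ge R/2$.
Therefore $o(\tau^{d}S_{n})>R/p$ for all large $d$.
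This means that the hyperderivatives of $S_{n}$ of orders $1,\dots,\rho(n)/p$ vanish at $\lambda_{d}$.
So they vanish identically, and (2) follows.

(3) We have $U_{m}\neq0$ exactly when the base $q$ digits of $m$ add up to $\alpha$ without carry.
Then $U_{m}$ is a monomial in the $u_{i}$ with coefficient in $\mathbb{F}_{p}^{\times}$, and both $U_{m}$ and $\bar U_{m}$ vanish to order $q\lfloor m/q\rfloor$ at $\lambda=1$.
These orders are distinct.
For even $c>0$, part (1) and $\tau g_{c}=g_{c}(0)-\Sigma\tau S_{c}$ give
\begin{equation}\label{taug}
\|\tau g_{c}-1\|=q^{-k_{1}(c)},\qquad \overline{\tau g_{c}-1}\in\Fq^{\times}\cdot(\bar S_{k_{1}(c)}-1).
\end{equation}
So $\bar S_{n}=\sum_{m\le n}\bar U_{m}$ by (\ref{conv}).
Since $\sum_{m}U_{m}=1$, we obtain
\begin{equation}\label{kappa}
\kappa(n)=\min\{q\lfloor m/q\rfloor\mid m>n,\ U_{m}\ne0\},\qquad \sum_{m\le n}U_{m}\equiv1\bmod\ep^{\kappa(n)}.
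\end{equation}
In both cases of (3) we can take $m=jP+\alpha-\ell(jP)$.
Finally, for even $n$, $\bar S_{n}$ is a polynomial in $\lambda^{q-1}$ of degree $\le qn/(q-1)$.
\end{proof}

The next theorem shows that the bound in (2) is almost exact.
Its proof is given in \ref{app}.

\begin{theo}\label{rigid}
Let $R=q^{d}\rho(n)$ and $\mu=\lceil n/R\rceil$.
Put $\mu'=\mu$ if $q\nmid\mu$, and $\mu'=\mu+1$ otherwise.
Then the coefficient of $\ep^{\mu'R}$ in $\tau^{d}S_{n}$ is non-zero.
\end{theo}

The higher twists of $S_{n}$ are series in $\ep^{qR}$, and $q\nmid\mu'$.
Hence, if $\chi=S_{n}$, or if $n$ is even and $\chi=g_{n}$, every convergent sum with $c_{d}\ne0$ satisfies
\begin{equation}\label{upper}
o\Bigl(\sum_{d'\ge d}c_{d'}\tau^{d'}\chi\Bigr)\le\mu'R<n+2R.
\end{equation}
If $q\ge3$ and $\mu\ge2$, then $\mu'R\le2(\mu-1)R<2n$.
So for $q\ge3$, the left side of (\ref{upper}) can be $\ge2n$ only if $\mu'=1$.

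\begin{defi}
We call $f\in\cB_{N}^{0}$ \emph{flat} if $o(\Sigma f)\ge N$.
\end{defi}

\begin{lemm}\label{flat}
$f\in\cB_{N}^{0}$ is flat if and only if $[f]$ is a $K$-multiple of $[S_{N}]$.
In that case $Z(f)\in K\zeta(N)$.
\end{lemm}
\begin{proof}
The function $S_{N}$ and the elements of $\partial\cC_{N}$ are flat.
Their sums $Z$ lie in $K\zeta(N)$, since $\zeta(N)=g_{N}(0)\in K^{\times}\pit^{N}$ for even $N$.

Conversely, let $f$ be flat.
Put $c=Z(f)/\zeta(N)$, and write $f-cS_{N}=u^{N}W_{0}$ and $-\Sigma(f-cS_{N})=u^{N}W$.
Then $W$ is a meromorphic function of $y$ on $|y|>1$, of degree $<Nq/(q-1)$ at infinity.
It vanishes to order $\ge N$ at $y=\theta$, and
$$W(y)=W(y^{q})/(\theta-y^{q})^{N}-W_{0}(y).$$
Its only possible finite poles are the zeros $\theta^{1/q^{i}}$ ($i\ge1$) of $u$, and the equation excludes these by induction on $i$.
Let $W_{-}$ be the part of its Laurent series with negative exponents.
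For $1<\gamma<q^{1/q}$, the Gauss norms on the circle $|y|=\gamma$ satisfy
$|W_{-}|_{\gamma}\le q^{-N}|W_{-}|_{\gamma^{q}}\le q^{-N}|W_{-}|_{\gamma}$.
So $W_{-}=0$ and $u^{N}W\in\Kinf\cC_{N}$.
Thus the $K$-linear system $f=cS_{N}+\partial F$ in $(c,F)$ has a solution over $\Kinf$, and hence over $K$.
\end{proof}

\section{The class of an atom}\label{atoms}
Let $\cE$ consist of the empty index and the special indices with no odd entry.
It is closed under taking segments.
In this section, atoms are defined with $\cE$ in place of the set of Eulerian indices.
We show in Section \ref{indep} that the two definitions agree.

\begin{lemm}\label{gv}
Put $g_{\emptyset}=1$.
For $\vub=(v_{1},\vub')\in\cE$ with last entry $b$, there is $g_{\vub}\in\cC_{\wt(\vub)}$ with $\partial g_{\vub}=S_{v_{1}}g_{\vub'}$.
We have $\|g_{\vub}\|=1$, $o(\bar g_{\vub})=\kappa(b)$, and $o(\tau^{d}g_{\vub})\ge\omega(b)$ for all $d$.
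\end{lemm}
\begin{proof}
The equation makes $g_{\vub}[d]$ the part of the series $\zeta(\vub)$ with $\deg a_{1}<d$.
So it is zero for $d<\dep(\vub)$, and by Lemma \ref{basic} (1) it has absolute value $|\zeta(\vub)|\ne0$ otherwise.

In depth one take $g_{b}$, which has $\bar g_{b}=1-\bar S_{b}$.
In general we use induction, and put $f=S_{v_{1}}g_{\vub'}$.
The number $q^{\dep(\vub')}\rho(v_{1})$ is a power of $p$ exceeding $b$, so it is $\ge\kappa(b)\ge\omega(b)$.
Hence, modulo $\ep^{\omega(b)}$, the series $\tau^{d}f$ is zero for $d<\dep(\vub')$ and constant for the other $d$.
Thus $f$ is flat of even weight, and $f=\partial g_{\vub}$ by Lemma \ref{flat}.
Finally $\bar g_{\vub}=-\bar f$.
\end{proof}

Take non-commuting variables $X_{n}$, and write $X_{\sub}=X_{s_{1}}\cdots X_{s_{r}}$.
Put
$$\Phi=1+\sum_{n}S_{n}X_{n},\qquad G=\sum_{\vub\in\cE}g_{\vub}X_{\vub},\qquad G^{-1}=\sum_{\uub}g^{*}_{\uub}X_{\uub}.$$
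Every $\sub\notin\cE$ is uniquely of the form $(\uub,s,\vub)$ with $\vub\in\cE$ and $(s,\vub)\notin\cE$.
It is an atom exactly when $\uub\in\cE$.
Since $\Phi G-\tau G$ is the sum of $S_{s}g_{\vub}X_{(s,\vub)}$ over such pairs $(s,\vub)$, we get
\begin{equation}\label{gauge}
(\tau G)^{-1}\Phi G=1+\sum_{\sub\notin\cE}f_{\sub}X_{\sub},\qquad f_{\sub}:=\tau(g^{*}_{\uub})S_{s}g_{\vub}\in\cB^{0}_{\wt(\sub)}.
\end{equation}
The products $\Phi[d]\cdots\Phi[0]$ tend to $\sum\zeta(\sub)X_{\sub}$, where $\zeta(\emptyset)=1$.
Substituting (\ref{gauge}) and telescoping gives
\begin{equation}\label{expand}
\zeta(\sub)=\sum\zeta(\eub)\,Z(f_{\aub_{1}},\dots,f_{\aub_{m}}),
\end{equation}
summed over all decompositions $\sub=(\eub,\aub_{1},\dots,\aub_{m})$ with $m\ge0$, $\eub\in\cE$ and $\aub_{i}\notin\cE$.

\begin{prop}\label{key}
Let $\sub=(\uub,s,\vub)$ be an atom, written as above.

$(1)$ We have $|Z(f_{\sub})|=|\zeta(s,\vub)|\ne0$.

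$(2)$ If $\sub$ is special, then $f_{\sub}$ is flat.

$(3)$ Suppose that $f_{\sub}$ is flat. Then $\sub$ is special in each of the following cases:
{\rm(a)} $s$ is even;
{\rm(b)} $s$ is odd and $q$ is prime;
{\rm(c)} $s$ is odd, $\vub\ne\emptyset$ and $f_{(s,\vub)}$ is flat.
\end{prop}
\begin{proof}
Write $\sub=(s_{1},\dots,s_{r})$, $s=s_{h}$, $b=s_{r}$ and $N=\wt(\sub)$.
We may assume $r\ge2$.
Note that $h=r$ exactly when $b$ is odd.
Put $\psi_{i}=\tau g^{*}_{(s_{1},\dots,s_{i})}$ for $0\le i<h$, and $\phi_{i}=\psi_{i-1}S_{s_{i}}$ for $1\le i\le h$.
Thus $f_{\sub}=\phi_{h}g_{\vub}$.

Modulo the ideal spanned by the words outside $\cE$, we have $G^{-1}=\tau(G^{-1})\Phi$.
So $\partial g^{*}_{(s_{1},\dots,s_{i})}=-\phi_{i}$ for $1\le i<h$, and by induction
\begin{equation}\label{psi}
\psi_{i}=\mathrm{const}+\Sigma\tau\phi_{i},\qquad \psi_{i}(1)=(-1)^{i},\qquad \|\psi_{i}-(-1)^{i}\|\le q^{-k_{1}(s_{i})}.
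\end{equation}
Hence $\tau^{d}\phi_{i}$ and $\pm\tau^{d}S_{s_{i}}$ have the same norm and leading part.
Also $\phi_{i}$ is a series in $\lambda^{R_{i}}$, where $R_{i}=\min_{j\le i}q^{i-j}\rho(s_{j})$.

(1) The term $d=r-h$ dominates $\sum_{d}\phi_{h}[d]g_{\vub}[d]$, just as it dominates the series $\zeta(s,\vub)$.

(2) Work modulo $\ep^{N}$.
If $h=r$, all twists of $\psi_{r-1}$ and of $S_{b}$ are constant.
If $h<r$, then $\tau^{d}g_{\vub}$ is constant, and is zero for $d<r-h$, while $\tau^{d}\phi_{h}$ is constant for $d\ge r-h$.

(3) Put $M=\min(N,\omega(b))>b$.
For $i\le h$, consider the following statement.
\begin{quote}
$(C_{i})$ There are constants $c_{d}$ ($d\ge r-i$), all of the same non-zero absolute value, with $o(\sum_{d\ge r-i}c_{d}\tau^{d}\phi_{i})\ge M$.
\end{quote}
Flatness and Lemma \ref{gv} give $(C_{h})$, with $c_{d}=g_{\vub}[d]$.
Taking leading parts, we see that $(C_{i})$ implies
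\begin{equation}\label{Ci}
\kappa(k_{r-i}(s_{i}))\ge M.
\end{equation}
If $i>1$ and $o(\tau^{d}S_{s_{i}})\ge M$ for all $d\ge r-i$, then $(C_{i})$ implies $(C_{i-1})$.
Indeed, by (\ref{psi}) we can take the constants $c'_{d'}=\sum_{r-i\le d<d'}c_{d}S_{s_{i}}[d]$.
In particular, $(C_{r-1})$ holds if $h=r$.

\medskip
\emph{Step 1. Let $P$ be the largest power of $p$ that is $\le b$. Then $N\le pP$, and $P\lceil s_{i}/P\rceil<M$ for all $i<r$.}

The leading part of $\Sigma f_{\sub}$ is $\pm\bar S_{s}\bar g_{\vub}$, so $N\le\kappa(b)\le pP$.
Put $j=\lfloor b/P\rfloor$.
If $N\le(j+1)P$, then $s_{i}\le P\le b$, and we are done.
By Lemma \ref{basic} (3), this is always so when $b$ is even.

Assume then that $N>(j+1)P$.
Now $h=r$, $q$ is prime, and the residue $\alpha$ of $b$ satisfies $\alpha\le j$.
If $\rho(b)>P$, then $M=N$ and $P\lceil s_{i}/P\rceil<s_{i}+b\le N$, as required.

It remains to exclude $\rho:=\rho(b)\le P$.
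In that case $\omega:=\omega(b)=\mu\rho\le(j+1)P$, and $M=\omega$.
For large $d$, Lemma \ref{digits} gives $\ell(q^{d}\rho-b)=(q-1)d+q-\alpha$.
Since $\mu-1$ has leading digit $j$, it follows that
$$\ell(\omega-b)=q-\alpha+\ell(\mu-1)\ge q.$$
So $\omega-b$ has a $1$-splitting with $j'>0$, which gives $k_{1}(b-\alpha P)<\omega-\alpha P$.
Let $c$ be the least value of $k_{1}(b-m)$ over the $m<b$ with $U_{m}\ne0$.
The largest such $m$ is $\alpha P$, and so $c<\omega-\alpha P$.
By (\ref{conv}) and (\ref{kappa}),
$$S_{b}\equiv1+\Delta\bmod\ep^{N},\qquad \Delta=\sum_{m<b}U_{m}(\tau g_{b-m}-1).$$
The $\bar U_{m}$ have distinct orders at $\lambda=1$, so (\ref{taug}) shows that $\|\Delta\|=q^{-c}$ and
$$o(\bar\Delta)\le\alpha P+\kappa(c)\le\alpha P+(j+1-\alpha)P<N.$$
On the other hand, $k_{1}(b)>b>\omega-P>c$.
By (\ref{Ci}) and Lemma \ref{basic} (3), we also have $k_{1}(s_{r-1})\ge(1-1/q)\omega\ge\omega-P>c$.
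Therefore, modulo constants and $\ep^{N}$, the series $\Sigma(\psi_{r-1}S_{b})$ equals $\pm\Delta$ plus a series of smaller norm.
This contradicts flatness.

\medskip
\emph{Step 2. We have $q^{r-i}\rho(s_{i})\ge N$ for all $i<r$.}

By Step 1, it suffices to show that $R=q^{r-i}\rho(s_{i})$ exceeds $P$.
For $i>h$ this holds because $\vub\in\cE$.
For $i\le h$ we use descending induction, so that $(C_{i})$ is available.
If $R\le P$, then $k:=k_{r-i}(s_{i})<P\lceil s_{i}/P\rceil$.
For even $s_{i}$, Lemma \ref{basic} (3) gives $\kappa(k)\le P\lceil s_{i}/P\rceil<M$, contrary to (\ref{Ci}).
The same argument applies to $i=h<r$ in case (b), where $s_{h}\le P$.
For $i=h$ in case (c), we have $q\ge3$, and $b\ge(q-1)(N-b)\ge2s$ because $N\le\kappa(b)$.
Flatness of $f_{(s,\vub)}$ gives $o(\sum_{d}g_{\vub}[d]\tau^{d}S_{s})>b$.
So $R>b$ by (\ref{upper}) and the remark following it.

\medskip
\emph{Step 3. We have $N\le\omega(b)$.}

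Put $a=s_{r-1}$, $\rho=\rho(b)$ and $\omega(b)=\mu\rho$.
Suppose first that $h<r-1$, so that $(a,b)\in\cE$.
Then $a<\rho$ and $\rho(a)\le\kappa(a)\le2a$, whence $\rho(a)\le\rho$ and $b<q\rho$.
So $\mu\le q$, and $N\le\kappa(b)\le\mu\rho$.

Now let $h\ge r-1$.
By Step 2, $R_{r-1}\ge N/q$.
If $h=r$, all twists of $\psi_{r-1}$ are constant modulo $\ep^{N}$.
If $h=r-1$, then $R_{r-1}\ge N-b$, so $\tau^{d}f_{\sub}\equiv\phi_{h}[d]\tau^{d}g_{b}\bmod\ep^{N}$ for all $d\ge0$.
In both cases (\ref{upper}) gives $N\le\mu'\rho$.
Suppose that $N>\mu\rho$.
Then $q\mid\mu$ and $a<2\rho$.

If $b$ is even, then $\rho(a)\le qa$ gives $\rho(a)\le q\rho$, and so $N\le q^{2}\rho$.
Thus $\mu/q<q$, and Lemma \ref{basic} (3) gives $N\le\kappa(b)\le(\mu/q)q\rho$, a contradiction.
If $b$ is odd, then $a$ is even and $q=p\ge3$.
So $\rho(a)\le\kappa(a)<3\rho$, whence $\rho(a)\le\rho$ and $N\le q\rho\le\mu\rho$, again a contradiction.

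\medskip
We have proved $(*)$ for $\sub$.
Deleting the first entry of an index preserves $(*)$.
So does deleting an even last entry $b$, because $\omega(b)\le qb/(q-1)$ shows that the weight is divided by at least $q$.
Since $\uub\in\cE$, all segments of $\sub$ satisfy $(*)$.
\end{proof}

\begin{coro}\label{nonzero}
For every atom $\sub$ we have $[f_{\sub}]\ne0$.
\end{coro}
\begin{proof}
If $s$ is odd, then the weight $N$ is odd, so $Z$ vanishes on $\partial\cC_{N}$, and we use Proposition \ref{key} (1).
If $s$ is even and $[f_{\sub}]=0$, then part (3) gives $\sub\in\cE$, which is false.
\end{proof}

\begin{exam}\label{ex}
Let $q=4$.
Then $g_{9}=g_{3}^{3}$ and $S_{11}=u^{11}+u^{7}u_{1}=u^{8}\tau g_{3}$.
So $f_{(9,11)}=u^{8}(\tau g_{3})^{4}$ is a series in $\lambda^{32}$, and it is flat.
By (\ref{expand}), $\zeta(9,11)\in\zeta(9)\zeta(11)+K\zeta(20)$, although $\omega(11)=16<20$.
\end{exam}

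\section{Algebraic independence}\label{indep}
Let $\cF_{m}$ be the $\Kb[\pit]$-span of the sums $Z(f_{1},\dots,f_{j})$ with $0\le j\le m$, and put $\cF=\bigcup\cF_{m}$.
The use of \cite{ABP} in the next proof follows the method of \cite{Cha,CPY}.

\begin{prop}\label{symbol}
The rule $Z(f_{1},\dots,f_{m})\mapsto[f_{1}]\otimes\dots\otimes[f_{m}]$ defines an isomorphism $\cF_{m}/\cF_{m-1}\cong\Kb[\pit]\otimes_{K}H^{\otimes m}$, called the \emph{symbol}.
It takes products to shuffle products.
\end{prop}
\begin{proof}
A product of two iterated sums is their shuffle product plus shorter sums.
If $f_{i}=\partial F$, then summing over $d_{i}$ gives $F[d_{i-1}]-(\tau F)[d_{i+1}]$.
Here the first term is replaced by $F(0)$ if $i=1$, and the second by $0$ if $i=m$.
So $Z(f_{1},\dots,f_{m})\in\cF_{m-1}$ in this case.
Choose elements $f=u^{n}W(\theta,y)$, with $W\in\Fq[\theta,y]$, whose classes form a basis of $H$.
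It remains to prove that the $Z(w)$, for words $w$ in these elements, are linearly independent over $\Kb[\pit]$.

For a series $c$ in a new variable $t$, let $c^{(j)}$ be obtained by raising its coefficients to the power $q^{j}$.
The series $\Omega=(-\theta)^{-q/(q-1)}\prod_{i\ge1}(1-t/\theta^{q^{i}})$ is transcendental over $\Kb(t)$, with $\Omega^{(-1)}=(t-\theta)\Omega$ and $\Omega(\theta)=1/\pit$.
Put $\hat f=\Omega^{n}W(t,\theta)$, which has Gauss norm $<1$, and
$$L_{w}=\sum_{d_{1}>\dots>d_{m}\ge0}\hat f_{1}^{(d_{1})}\cdots\hat f_{m}^{(d_{m})}\qquad(w=f_{1}\cdots f_{m}).$$
Then $L_{w}$ is entire, $L_{w}(\theta)=\pit^{-\wt(w)}Z(w)$, and $L_{wf}^{(-1)}=L_{wf}+\hat f^{(-1)}L_{w}$.

The series $\Omega^{j}L_{w}$, with $j\ge0$ and $j+\wt(w)$ bounded, form a vector $\Psi$ with $\Psi^{(-1)}=A\Psi$.
Here $A$ is a matrix over $\Kb[t]$ whose determinant is a power of $t-\theta$.
For such a system, \cite[Theorem 3.1.1, Proposition 3.1.3]{ABP} says that each $\Kb$-linear relation among the entries of $\Psi(\theta)$ is the value at $t=\theta$ of a $\Kb[t]$-linear relation among the entries of $\Psi$.
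So it suffices to show that the $L_{w}$ are linearly independent over $\Kb(t)(\Omega)$.

Take a non-trivial relation $\sum a_{w}L_{w}=0$ whose greatest length $m$ is minimal, and which then has the fewest terms of length $m$.
Normalize one of these terms to have coefficient $1$.
Subtracting the relation from its $(-1)$-fold twist must give the trivial relation.
Hence $a_{w}\in\Fq(t)$ for $w$ of length $m$, and $a_{v}^{(1)}-a_{v}=\sum_{f}a_{vf}\hat f$ for $v$ of length $m-1$.
Let $c\in\Kb(t)$ be the coefficient of $\Omega^{n}$ in $a_{v}\in\Kb(t)(\!(\Omega)\!)$, where $n\ge1$.
Then
$$c^{(1)}=(t-\theta^{q})^{n}(c+W_{0}),\qquad\text{where }\Omega^{n}W_{0}=\sum_{\wt(f)=n}a_{vf}\hat f.$$
This equation has only one solution in $\Kb(t)$, because $\Omega^{n}\notin\Kb(t)$.
So $c$ is fixed by $\operatorname{Aut}(\Kb/K)$, and some twist of $c$ lies in $K(t)$.
The equation then gives $c\in K(t)$.

View $c$ as a rational function of $\theta$ over $\Fq(t)$, so that $c^{(1)}=c(\theta^{q})$.
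Counting finite poles with multiplicity shows that $c$ is a polynomial.
The equation also shows that $(t-\theta)^{n}\mid c$ and $\deg c\le nq/(q-1)$.
Renaming $(t,\theta)$ as $(\theta,y)$, we get $\sum_{\wt(f)=n}a_{vf}(\theta)f\in\partial\cC_{n}$.
So all $a_{vf}$ vanish, a contradiction.
\end{proof}

Let $\sub\notin\cE$, and consider the terms of (\ref{expand}) with $m$ maximal.
In these, all $\aub_{i}$ are atoms.
By Corollary \ref{nonzero} their symbols are non-zero, and they lie in different summands $\Kb[\pit]\otimes H_{n_{1}}\otimes\dots\otimes H_{n_{m}}$.
So $\zeta(\sub)\notin\cF_{0}$.
For $\sub\in\cE$ we have $\zeta(\sub)=g_{\sub}(0)\in K\pit^{\wt(\sub)}$.
Thus the non-empty members of $\cE$ are exactly the Eulerian indices.

We call $[f]\mapsto[f^{p}]$ the \emph{Frobenius map} of $H$.
It preserves linear independence over $K$.
Indeed, let $\sum c_{i}f_{i}^{p}=\partial F$ with $F\in\cC_{pn}$.
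Then $F$ is a series in $\lambda^{p}$, so $F=\sum_{0\le j<p}\theta^{j}F_{j}^{p}$ with $F_{j}\in\cC_{n}$.
Writing $c_{i}=\sum_{0\le j<p}\theta^{j}c_{ij}^{p}$, we find $\sum_{i}c_{ij}f_{i}=\partial F_{j}$.

Let $\cA$ be a linearly independent set of homogeneous elements of $H$, stable under Frobenius.
Give it a total order preserved by Frobenius; for instance, order the orbits in any way, and each orbit by weight.
If the symbol of $z\in\cF_{m}$ is, modulo $\pit$, a non-zero combination of words in $\cA$, we call the lexicographically largest of them the \emph{leading word} of $z$.
A \emph{Lyndon word} is a non-empty word smaller than all its proper rotations.

\begin{lemm}\label{lyndon}
Let $z_{i}\in\cF$ have leading words of the form $l^{p^{j}}$, with $l$ a Lyndon word and $j\ge0$.
If these words lie in distinct Frobenius orbits, then $\pit$ and the $z_{i}$ are algebraically independent over $\Kb$.
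\end{lemm}
\begin{proof}
Since $Z(f_{1},\dots,f_{m})^{p}=Z(f_{1}^{p},\dots,f_{m}^{p})$, the $z_{i}^{p^{k}}$ have distinct leading words of the same form.
Each monomial in the $z_{i}$ is a product of the $z_{i}^{p^{k}}$, each taken fewer than $p$ times.

Every word is uniquely $l_{1}^{i_{1}}\cdots l_{k}^{i_{k}}$ with Lyndon words $l_{1}>\dots>l_{k}$.
By Radford's theorem (\cite[Theorem 6.1]{Reu}), it is the largest word in the shuffle product of these factors over $\mathbb{Z}$, with coefficient $\prod i_{\nu}!$.
So the leading word of our monomial is the decreasing concatenation of all the Lyndon words involved.
Its coefficient is non-zero, since the multinomial coefficients that arise have no carries.
Distinct monomials thus have distinct leading words, and Proposition \ref{symbol} shows that they are linearly independent over $\Kb[\pit]$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{main} and \ref{crit}]
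Let $\cA$ be the family of classes $[f_{\aub}^{p^{k}}]$, for $k\ge0$ and atomic segments $\aub$ of $\nub$.
Under the hypothesis of Theorem \ref{main}, these are non-zero and have distinct weights, so they are linearly independent.

Suppose instead that $\pit$ and the $\zeta(\aub)$ are algebraically independent.
By (\ref{expand}), they are polynomials in $\pit$ and the $Z(f_{\aub})$, which are therefore algebraically independent too.
Since $Z(\partial\cC_{N})\subset K\pit^{N}$, the family $\cA$ is again linearly independent.

Order the orbits so that segments starting earlier come first.
For a non-Eulerian segment $\sub$, the symbol of $\zeta(\sub)$ modulo $\pit$ is the sum of the words $[f_{\aub_{1}}]\cdots[f_{\aub_{m}}]$ over the longest factorizations of $\sub$ into atoms.
Each such word is strictly increasing, hence Lyndon, and it determines the position of $\sub$.
So Lemma \ref{lyndon} applies.
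The other implication of Theorem \ref{crit} is trivial.
\end{proof}

\begin{rema}
The same proof applies to any family of subsequences of $\nub$ that is closed under taking segments.
Under Mishiba's hypotheses it gives $2^{r}-1$ algebraically independent values in place of $r(r+1)/2$.
\end{rema}

\begin{proof}[Proof of Theorem \ref{overK1}]
(1) By Proposition \ref{key}, an atomic segment $\aub$ is special exactly when $f_{\aub}$ is flat.
Let $\cA$ consist of the $[S_{n}]$ with $n$ odd and the $[f_{\aub}^{p^{k}}]$ with $\aub$ non-special.
It is linearly independent by Lemma \ref{flat} and the hypothesis on weights.
Up to scalars, the classes of all atomic segments lie in distinct orbits of $\cA$.
Order these orbits as in the previous proof.
Then Lemma \ref{lyndon} applies to the values at the non-special segments together with the $\zeta(n)$, for $n$ odd and prime to $p$.

(2) By the law of large numbers for digits, $\rho(n)\le B^{2/3}$ for almost all $n\le B$.
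The hypothesis of Theorem \ref{main} fails only on $O(\log B)$ hyperplanes.
So for almost all $\nub$, that hypothesis holds, all $\rho(n_{i})\le B^{2/3}$, and the entries and their mutual distances exceed $2q^{2}B^{2/3}$.
Then no segment of depth $\ge2$ is special.

An atomic segment $\aub$ of depth $\ge2$ now has $f_{\aub}=\pm\tau(g_{a})S_{s}g_{b}$, with possibly one outer factor absent.
Let $n$ be its least entry, and put $M=n+2q^{2}\rho(n)<\wt(\aub)$.
The twists of the factors belonging to the other entries are constant modulo $\ep^{M}$.
So $\Sigma f_{\aub}$ is congruent to a sum as in (\ref{upper}), with $d\le2$.
Hence $f_{\aub}$ is not flat, and the proof of (1) applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{andre}]
We first prove (3)$\Rightarrow$(2).
If $\sub$ is special, then only $m\le1$ occurs in (\ref{expand}), and each $f_{\aub_{1}}$ is flat.
So Lemma \ref{flat} gives (2).
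If $\sub=(n,\dots,n)$ has depth $m<p$, Newton's identities express $\zeta(\sub)$ as a polynomial in $z_{j}=Z(S_{n}^{j})$, $1\le j\le m$.
When $mn\le\rho(n)$, all these $S_{n}^{j}$ are flat, and (2) follows.

The implication (2)$\Rightarrow$(1) is trivial, so assume (1).
By induction on the weight, choose a homogeneous basis $\cA$ of $H$, stable under Frobenius and containing the $[S_{n}]$ with $n$ odd.
Apply Lemma \ref{lyndon} to the sums $Z(l^{p^{j}})$, for all $j\ge0$ and all Lyndon words $l$ that are not Frobenius images.
Every word is the leading word of a monomial in these sums, so they generate $\cF$ over $\Kb[\pit]$.
Hence $\cF$ is a polynomial ring over $\cR=\Kb[\pit,\zeta(1),\zeta(2),\dots]$, and so $\zeta(\sub)\in\cR$.

The same description shows that the symbol of an element of $\cR\cap\cF_{m}$ is a combination of shuffle products of the $[S_{n}]$, each taken fewer than $p$ times.
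In particular, it is a symmetric tensor.

We may assume that $\sub\notin\cE$.
Let $m\ge1$ be the greatest length in (\ref{expand}).
In each term of length $m$, every $[f_{\aub_{i}}]$ must be a non-zero multiple of some $[S_{n}]$.
So $f_{\aub_{i}}$ is flat and $\aub_{i}$ has exactly one odd entry.
If $m=1$, then $\sub=(\uub,s,\vub)$ is an atom, and both $f_{\sub}$ and $f_{(s,\vub)}$ are flat.
Then $\sub$ is special by Proposition \ref{key} (3), or trivially if it has depth one.

Let $m\ge2$.
Let $T_{i}$ be the set of weights of the final segments of $\sub$ that have exactly $m+1-i$ odd entries $(1\le i\le m)$, and put $T_{m+1}=\{0\}$.
The terms of length $m$ correspond to the elements $(t_{i})\in\prod T_{i}$, with $\wt(\aub_{i})=t_{i}-t_{i+1}$.
By symmetry, $T_{i+1}$ is stable under $t\mapsto t_{i}+t_{i+2}-t$, for all $i<m$, $t_{i}\in T_{i}$ and $t_{i+2}\in T_{i+2}$.
A finite set has at most one centre of symmetry.
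So every $T_{i}$ has one element, except possibly $T_{2}$ when $m=2$.

In that exceptional case $\sub=(n,\eub,\aub)$, where $\eub\ne\emptyset$ has even entries and $\aub$ begins with an odd entry.
The symmetry exchanges the two extreme terms.
Since $Z$ is well defined on classes of odd weight, we get $\zeta(n)Z(f_{(\eub,\aub)})=Z(f_{(n,\eub)})Z(f_{\aub})$.
By Proposition \ref{key} (1), this gives $|\zeta(n,\eub)|=|\zeta(n)|=1$, which is false.

So there is only one term of length $m$.
By symmetry $\sub=(n,\dots,n,\aub)$, with $n$ repeated $m-1$ times and $\aub=(s,\vub)$ an atom of weight $n$, where $s$ is odd.
The symbol is a multiple of $[S_{n}]^{\otimes m}$, so $m<p$.
In particular $p\ge3$.
Write $f_{\aub}=cS_{n}+\partial F$.
Then
$$\zeta(\sub)=c\,Z(S_{n},\dots,S_{n})+Z(S_{n},\dots,S_{n},S_{n}F),$$
where the two sums have lengths $m$ and $m-1$.
By Newton's identities, $\zeta(\sub)-c\,\zeta(n)^{m}/m!$ lies in $\cR\cap\cF_{m-1}$.
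The component of its symbol with weights $(n,\dots,n,2n)$ is $[S_{n}]^{\otimes(m-2)}\otimes[f]$, where $f=S_{n}F-\frac{c}{2}S_{n}^{2}$.
So $f$ is flat.

If $\vub\neq\emptyset$, with last entry $b$, then $|c|=|\zeta(\aub)|<1$, and $F=-\Sigma(f_{\aub}-cS_{n})$ has norm one and leading part $-\bar f_{\aub}$.
Thus $o(\bar f)=\kappa(b)\le2b<2n$, contrary to flatness.
Therefore $\sub=(n,\dots,n)$.

Each $z_{j}$ with $S_{n}^{j}$ flat lies in $\cR$.
The other $z_{j}$ ($j\le m<p$) are algebraically independent over $\cR$, by Lemmas \ref{flat} and \ref{lyndon}.
Since $\zeta(\sub)$ is $\pm z_{m}/m$ plus a polynomial in $z_{1},\dots,z_{m-1}$, it follows that $S_{n}^{m}$ is flat.
Modulo constants and $\ep^{2\omega(n)}$, we have
$$\Sigma S_{n}^{m}\equiv m\sum_{d}S_{n}[d]^{m-1}\tau^{d}S_{n}.$$
As $\mu'\rho(n)<2\omega(n)$, the bound (\ref{upper}) gives $mn\le\mu'\rho(n)$.
Since $m\ge2$ and $q\ge3$, we have $\mu'=1$, and (3) holds.
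\end{proof}

\appendix
\def\thesection{Appendix \Alph{section}}
\section{}\label{app}
We prove Theorem \ref{rigid}.
If the coefficient vanished, a certain polynomial would satisfy too many interpolation conditions.
The determinant of these conditions is a power sum, which is non-zero by Theorem \ref{sheats}.

\begin{proof}[Proof of Theorem \ref{rigid}]
Suppose that the coefficient is zero.
Put $\rho=\rho(n)$, $Y=y^{\rho}$ and $T_{j}=\theta^{q^{j}\rho}\in\Kb$.
Choose $L$ with $q^{L}\ge\rho$, and $m>d$ with $Q:=q^{m}\rho>n$.
Below, $j$ runs over $-L\le j<m$.
Put $\mu_{j}=\lceil n/(q^{j}\rho)\rceil$, and $\mu_{m}=1$.

Since $u=\tau^{L}u\cdot\prod_{i=1}^{L}(\theta-y^{q^{i}})$, we can write $S_{n}=(\tau^{L}u)^{n}W$ with $W\in K[y]$.
The first factor is a series in $\lambda^{q\rho}$.
So $W\in K[Y]$ by Lemma \ref{basic} (2).
From $S_{n}(0)=0$ we get $\deg_{Y}W<q\mu_{-L}/(q-1)$.

Put $m_{j}=\mu_{j}$ for $j\ne d$, and $m_{d}=\mu'+1$.
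In the Taylor expansion of $W$ at $Y=T_{j}$, every exponent below $m_{j}$ is a multiple of $q$.
For $j<0$ this holds because $(Y-T_{j})^{\mu_{j}}$ divides $W$.
For $j\ge0$ it follows from $o(\tau^{j}S_{n})\ge\omega_{j}(n)$, together with our assumption when $j=d$.

Put $\eta_{j}=q\lceil m_{j}/q\rceil-m_{j}$ and $\eta=\sum\eta_{j}$, and define
$$\Pi=\prod_{j}(Y-T_{j})^{\eta_{j}},\qquad \Gamma=W\Big/\prod_{j}(Y-T_{j})^{m_{j}+\eta_{j}},\qquad J=\sum_{j}\eta_{j}q^{j}\rho.$$
The numbers $q\mu_{j+1}-\mu_{j}$ are the base $q$ digits of $(Q-n)/\rho$.
The $\eta_{j}$ agree with them except at $j=d$.
If $q\nmid\mu$, that digit is lowered by one, and we put $k=m$.
If $q\mid\mu$, it changes from $0$ to $q-2$, and we put $k=m+1$.
In both cases $J+R=(Q-n)+(k-m)(q-1)R$, and the sum on the right has no carry.
By Lemma \ref{digits} and the subadditivity of $\ell$,
\begin{equation}\label{eta}
(q-1)k\le\eta<(q-1)(k+1),\qquad \ell(p^{i}J)\ge(q-1)k\ \text{ for all }i.
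\end{equation}
Summing the definitions gives $(q-1)\sum\lceil m_{j}/q\rceil=\eta+\mu_{-L}$.
Hence $\deg\Gamma<-q\eta/(q-1)$, and so $\deg(\Pi\Gamma)<-k$.

In the partial fraction expansion of $\Gamma$, every term at $T_{j}$ with pole order $>\eta_{j}$ has order divisible by $q$.
So $\Gamma=V+C/\Pi$, where $C$ is a polynomial and $V=\sum_{i\ge1}c_{i}Y^{-qi}$ is a rational function of $Y^{q}$.
Write $\Pi=\sum\Pi_{\nu}Y^{\nu}$.
The coefficients of $Y^{-1},\dots,Y^{-k}$ in $\Pi V=\Pi\Gamma-C$ vanish.
By (\ref{eta}), only $c_{1},\dots,c_{k}$ contribute to them, so
\begin{equation}\label{system}
\sum_{i=1}^{k}c_{i}\Pi_{qi-\nu}=0\qquad(1\le\nu\le k).
\end{equation}

We claim that $D=\det(\Pi_{qi-\nu})_{1\le i,\nu\le k}$ equals $\pm\sum a^{J}$, summed over the monic $a\in\Fq[\theta]$ of degree $k$.
This is a case of Anderson's trace formula (\cite{And}), and we include a direct argument.
Write $\prod_{i=1}^{k}\Pi(Y_{i})$ as a polynomial $\Lambda$ in the elementary symmetric functions $e_{1},\dots,e_{k}$ of the $Y_{i}$.
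Let $\gamma$ be its coefficient of $(e_{1}\cdots e_{k})^{q-1}$.
Since $\deg\Lambda\le\eta<(q-1)(k+1)$, the sum of $\Lambda$ over $\Fq^{k}$ is $\pm\gamma$.
This sum is also $\pm\sum_{a}\prod_{j}a(T_{j})^{\eta_{j}}=\pm\sum_{a}a^{J}$, because raising coefficients to the power $\rho$ permutes the monic polynomials.

By the same degree bound, the $q$-Cartier operator on top forms, extended $\Kb$-linearly from $\Fq$, sends $\Lambda\,de_{1}\cdots de_{k}$ to $\gamma\,de_{1}\cdots de_{k}$.
It commutes with pull-back to the variables $Y_{i}$, where $de_{1}\cdots de_{k}=\pm\det(Y_{i}^{\nu-1})\,dY_{1}\cdots dY_{k}$.
Hence $\gamma$ is the coefficient of $\prod Y_{i}^{qi-1}$ in $\det(\Pi(Y_{i})Y_{i}^{\nu-1})$, which is $D$.
This proves the claim.

By (\ref{eta}) and Theorem \ref{sheats}, $D\ne0$.
So (\ref{system}) gives $c_{1}=\dots=c_{k}=0$.
Then $\deg(\Pi V)<0$, and therefore $C=0$.
Thus $W\in K[Y^{q}]$, and $\tau^{m}S_{n}$ is a series in $\lambda^{qQ}$.
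But by Lemma \ref{basic} (1), its leading part is non-constant of degree at most $qk_{m}(n)<qQ$.
This is a contradiction.
\end{proof}

\end{document}
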